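\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Example}[thm]{Example}
\newtheorem{Defn}[thm]{Definition}

\newenvironment{example}{\begin{Example}\rm}
                {\mbox{}~\hfill$\square$\end{Example}}
\newenvironment{defn}{\begin{Defn}\rm}
                {\mbox{}~\hfill$\square$\end{Defn}}

\def\bem#1{\textbf{#1}}
\def\1{{\mathbf 1}}
\def\kk{{\mathbf k}}
\def\zz{{\mathbf z}}
\def\length{{\rm length}}
\def\minus{\smallsetminus}
\def\nothing{\varnothing}

\begin{document}

\title{Subword complexes, one cone at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Knutson and Miller proved that subword complexes in Coxeter groups are
balls or spheres, with boundaries detected by the Demazure product.
Both assertions are proved here by a single induction on the word, in
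which each new letter attaches a cone.  The argument uses only the
subword property of Bruhat order and the fact that a ball is a cone over
its boundary.  It needs neither shellings nor a recognition theorem for
balls and spheres.  The formula for the Hilbert series follows in a few
lines.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Subword complexes arose in the work of Knutson and Miller on Schubert
polynomials \cite{KM05}.  For a word $Q$ in the simple reflections of a
Coxeter group and an element $\pi$ of that group, the complex
$\Delta(Q,\pi)$ records the sets of letters that can be erased from~$Q$
while leaving a reduced word for~$\pi$ among those that remain.  The
main theorem about these complexes \cite[Theorem~3.7]{KM04} says that
$\Delta(Q,\pi)$ is a ball or a sphere whenever it has any faces, and
that a face $Q \minus P$ lies on the boundary exactly when the Demazure
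product of~$P$ differs from~$\pi$.  How little does it take to see this?

The proof in \cite{KM04} has five steps.  The complex is
vertex-decomposable.  It is therefore shellable, by a theorem of Provan
and Billera \cite{PB}.  A computation in the group shows that each face
of codimension~$1$ lies in at most two facets.  A theorem of Danaraj and
Klee \cite{DK}, \cite[Proposition~4.7.22]{BLSWZ} then yields a ball or a
sphere.  Finally, the boundary is located by a separate argument, which
uses the gradedness of Bruhat order and the exchange condition to decide
which faces of codimension~$1$ lie in only one facet.  The later
treatments known to us, such as \cite{ST,Baa}, also pass through
shellability.

Our proof, given as Theorem~\ref{thm:ball}, keeps only the recursion
behind the first step.  The idea is to put the description of the
boundary into the inductive hypothesis.  Erasing the last letter of~$Q$
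presents $\Delta(Q,\pi)$ either as a cone over a smaller subword
complex~$L$, or as such a cone attached along~$L$ to a second subword
complex~$A$.  The inductive hypothesis shows at once that $L$ lies in
the boundary of~$A$.  Attaching the cone then either closes $A$ up to a
sphere or, up to homeomorphism, subdivides one edge.  In both cases the
new boundary can be read off, and the induction continues.  The argument
applies to every Coxeter group and every word, and its homeomorphisms
are piecewise linear.

The ingredients have earlier sources.  The recursion is from
\cite[Section~1.8]{KM05}, and it appears for the last letter in
\cite{Knu}.  Lemma~\ref{lemma:dem} is \cite[Lemma~3.4.1]{KM04}; we
reprove it.  The Demazure product was studied as a map of posets by
Armstrong and Hersh \cite{AH}.  The edge subdivision in
Lemma~\ref{lemma:attach} is a classical device from the stellar theory
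of Alexander and Newman; compare the last line of the proof of
\cite[Lemma~3.7]{Lic}.  The closest precedent for the strategy is
Reading's inductive proof that Bruhat intervals are piecewise linear
spheres \cite{Rea}, extended to other posets in \cite{AHH}.  Those
papers treat order complexes and quote gluing theorems from piecewise
linear topology.  Our contribution is to notice that, for subword
complexes, the boundary statement is exactly what is needed for the
recursion to prove the whole theorem.

Section~\ref{sec:subword} fixes definitions, and
Section~\ref{sec:balls} contains the proof.  In Section~\ref{sec:hilb}
we deduce the Hilbert series formula of \cite[Theorem~4.1]{KM04}.

\section{Subword complexes}
\label{sec:subword}

Let $(\Pi,\Sigma)$ be any Coxeter system.  A \bem{word} is a finite
sequence of elements of~$\Sigma$.  We identify a \bem{subword} of a
word~$Q$ with the set of positions it occupies, and we write $P\sigma$
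for the word~$P$ followed by the letter~$\sigma$.

\begin{defn}
A word \bem{contains} $\pi \in \Pi$ if one of its subwords is a reduced
word for~$\pi$.  The \bem{subword complex} of $Q$ and~$\pi$ is the
simplicial complex
\[
  \Delta(Q,\pi) = \{Q \minus P \mid P \subseteq Q \text{ and } P
  \text{ contains } \pi\}.
\]
If $Q$ does not contain~$\pi$, then this complex is \bem{void}: it has
no faces, not even the empty one.
\end{defn}

The signs $\leq$ and $<$ refer to Bruhat order.  Recall that $\pi$ and
$\pi\sigma$ are comparable for each $\sigma \in \Sigma$, and that their
lengths differ by~$1$.  The one theorem on Coxeter groups that we quote
is the \bem{subword property} \cite[Theorem~2.2.2]{BB}: \emph{every
reduced word for~$\tau$ contains precisely the elements $\pi \leq
\tau$.}

A reduced subword of $P\sigma$ either omits the last letter or uses it.
Hence
\begin{equation} \label{eq:last}
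  P\sigma \text{ contains } \pi \quad\Longleftrightarrow\quad
  \begin{array}{l}
  P \text{ contains } \pi, \text{ or}\\
  \pi\sigma < \pi \text{ and } P \text{ contains } \pi\sigma.
  \end{array}
\end{equation}

\section{Balls or spheres}
\label{sec:balls}

We need one lemma about words and two about cones.

\begin{defn}
The \bem{Demazure product} $\delta$ sends the empty word to the
identity, and $\delta(P\sigma) = \max\{\delta(P),\, \delta(P)\sigma\}$.
\end{defn}

\begin{lemma} \label{lemma:dem}
A word $P$ contains $\pi$ if and only if $\delta(P) \geq \pi$.  In
particular, $\delta(P') \leq \delta(P)$ for every subword $P' \subseteq
P$.
\end{lemma}
\begin{proof}
The first claim is clear for the empty word.  Assume it for~$P$, and let
$R$ be any reduced word for $\tau = \delta(P)$.  Then $P$ and~$R$
contain the same elements, and by~\eqref{eq:last} so do $P\sigma$
and~$R\sigma$.  If $\tau\sigma > \tau$, then $R\sigma$ is a reduced word
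for $\delta(P\sigma)$.  If $\tau\sigma < \tau$, choose $R$ to end
in~$\sigma$.  No reduced subword of $R\sigma$ uses both of the last two
letters, so $R\sigma$ contains the same elements as~$R$, which is a
reduced word for $\tau = \delta(P\sigma)$.  Either way, the subword
property gives the claim for~$P\sigma$.  The second claim holds because
$P'$, and hence~$P$, contains $\delta(P')$.
\end{proof}

All homeomorphisms below are piecewise linear; a reader who wants only
the topological statement may ignore this.  A \bem{ball} is a simplicial
complex homeomorphic to a simplex of dimension at least~$0$, and a
\bem{sphere} is one homeomorphic to the boundary of such a simplex.
Thus $\{\nothing\}$, the boundary of a point, is a sphere.  The boundary
$\partial K$ of a sphere or a void complex~$K$ is void, and in every
case $K^\circ = K \minus \partial K$ denotes the set of \bem{interior}
faces.  Note that the empty face is interior in a sphere but not in a
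ball.

For a new vertex~$v$ and a set $X$ of faces, put $vX = \{F \cup v \mid F
\in X\}$.  The \bem{cone} over a complex~$K$ is $v * K = K \cup vK$.  A
homeomorphism between two complexes extends, linearly along the segments
through the apex, to a homeomorphism between their cones.

\begin{lemma} \label{lemma:cone}
Let $K$ be a ball or a sphere.
\begin{enumerate}
\item \label{cone}
The cone $v * K$ is a ball with boundary $K \cup (v * \partial K)$, that
is, with set of interior faces~$vK^\circ$.
\item \label{star}
If $K$ is a ball, then there is a homeomorphism $K \cong v * \partial K$
fixing $\partial K$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are evident when $K$ is a simplex or the boundary of a
simplex.  They transfer to any~$K$ by extending homeomorphisms to cones.
\end{proof}

\begin{lemma} \label{lemma:attach}
Let $A$ be a ball, $v$ a new vertex, and $L \subseteq \partial A$ a ball
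or a sphere.  Suppose that $M = \partial A \minus L^\circ$ is a
subcomplex.  Then $A \cup (v * L)$ is a ball or a sphere, and its set of
interior faces is $A^\circ \cup L^\circ \cup vL^\circ$.
\end{lemma}
\begin{proof}
If $L$ is a sphere, then the complex~$M$ lacks the empty face, so it is
void and $L = \partial A$.  Then $A \cup (v * L)$ is the boundary of the
ball $v * A$.  It is therefore a sphere, and all of its faces are
interior, as claimed.

If $L$ is a ball, then $M \cup L = \partial A$ and $M \cap L = \partial
L$.  By Lemma~\ref{lemma:cone}.\ref{star}, the complex $S = M \cup (v *
\partial L)$ is homeomorphic to $M \cup L$, so it is a sphere.  Take new
vertices $a$ and~$c$.  Using Lemma~\ref{lemma:cone}.\ref{star}, first
replace $A$ by $a * \partial A$, and then replace $L$ by $c * \partial
L$ in both cones over~$L$:
\begin{align*}
  A \cup (v * L)
  &\cong (a * M) \cup (a * L) \cup (v * L)\\
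  &\cong (a * M) \cup (a * c * \partial L) \cup (v * c * \partial L).
\end{align*}
(The second map is the identity on $a * M$, which meets the other two
pieces in $a * \partial L$.)  The last complex is what results from
\[
  a * S = (a * M) \cup (a * v * \partial L)
\]
on subdividing the edge $av$ at its midpoint~$c$.  No point of~$S$ has
moved, so $A \cup (v * L)$ is a ball with boundary~$S$.  Its faces
outside~$S$ are those in $A^\circ \cup L^\circ \cup vL^\circ$.
\end{proof}

\begin{thm}[{\cite[Theorem~3.7]{KM04}}] \label{thm:ball}
Unless it is void, $\Delta(Q,\pi)$ is a ball or a sphere.  Its interior
faces are the sets $Q \minus P$ with $\delta(P) = \pi$, and its boundary
faces are those with $\delta(P) > \pi$.
\end{thm}
\begin{proof}
Write $\Delta = \Delta(Q,\pi)$ and $I = \{Q \minus P \mid \delta(P) =
\pi\}$.  By Lemma~\ref{lemma:dem}, it is enough to show that $\Delta$ is
void, a ball, or a sphere, with $\Delta^\circ = I$.  We use induction
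on~$|Q|$, for all $\pi$ at once.  If $Q$ is empty, then $\Delta = I$ is
$\{\nothing\}$ when $\pi$ is the identity and void otherwise.

Now let $Q = Q'\sigma$, call the last position~$v$, and set
\[
  L = \Delta(Q',\pi), \qquad A = \Delta(Q',\pi\sigma).
\]
For $F \subseteq Q'$ put $\tau_F = \delta(Q' \minus F)$.
Lemma~\ref{lemma:dem} and the inductive hypothesis give
\begin{align*}
  L &= \{F \mid \tau_F \geq \pi\}, &
  L^\circ &= \{F \mid \tau_F = \pi\},\\
  A &= \{F \mid \tau_F \geq \pi\sigma\}, &
  A^\circ &= \{F \mid \tau_F = \pi\sigma\}.
\end{align*}
The complements in~$Q$ of $F \cup v$ and of~$F$ have Demazure products
$\tau_F$ and $\max\{\tau_F, \tau_F\sigma\}$, respectively.

Suppose that $\pi\sigma > \pi$.  Then $\Delta = v * L$
by~\eqref{eq:last}.  The maximum above never equals~$\pi$, so $I =
vL^\circ$.  Either $L$, $\Delta$, and~$I$ are all void, or
Lemma~\ref{lemma:cone}.\ref{cone} applies.

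Suppose that $\pi\sigma < \pi$.  Then $\Delta = A \cup (v * L)$
by~\eqref{eq:last}.  The maximum equals~$\pi$ exactly when $\tau_F$ is
$\pi\sigma$ or~$\pi$, so $I = A^\circ \cup L^\circ \cup vL^\circ$.  If
$L$ is void, then $\Delta = A$ and $I = A^\circ$, and we are done.
Otherwise $\partial A = \{F \mid \tau_F > \pi\sigma\}$ contains~$L$ and
so is not void, which makes $A$ a ball.  Lemma~\ref{lemma:attach}
finishes the proof once we check that
\[
  M = \partial A \minus L^\circ
    = \{F \mid \tau_F > \pi\sigma \text{ and } \tau_F \neq \pi\}
\]
is a subcomplex.  If $G \subseteq F \in M$, then $\tau_G \geq \tau_F >
\pi\sigma$ by Lemma~\ref{lemma:dem}.  Moreover $\tau_G \neq \pi$, since
otherwise $\tau_F$ would lie strictly between $\pi\sigma$ and~$\pi$,
whose lengths differ by~$1$.  Thus $G \in M$.
\end{proof}

Applying the theorem to the empty face separates the balls from the
spheres.

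\begin{cor} \label{cor:sphere}
$\Delta(Q,\pi)$ is a sphere when $\delta(Q) = \pi$, a ball when
$\delta(Q) > \pi$, and void in all other cases.
\end{cor}

\begin{example}
Let $s$ and~$t$ be the simple reflections of~$S_3$, and number positions
from the left.  For $\Delta(stst,st)$, the ball $A = \Delta(sts,s)$ is
the path through $1,2,3$, and $L = \Delta(sts,st)$ is its endpoint~$3$.
Attaching the cone extends the path to~$4$.  For $\Delta(ststs,sts)$,
this longer path is~$A$, and $L = \Delta(stst,sts)$ consists of both
endpoints $1$ and~$4$.  The cone with apex~$5$ now closes the path up to
a pentagon.
\end{example}

\section{Hilbert series}
\label{sec:hilb}

The Hilbert series of a subword complex is obtained in \cite{KM04} from
Hochster's formula and Alexander inversion.  A standard computation with
Euler characteristics also suffices.  Fix a field~$\kk$ and a
variable~$z_i$ for each position $i \in Q$.  The \bem{Hilbert series}
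$H(\kk[\Delta];\zz)$ of the Stanley--Reisner ring of~$\Delta$ is the sum
of all monomials whose support is a face of~$\Delta$.  For $P \subseteq
Q$, write $\zz^P = \prod_{i \in P} z_i$ and $(\1-\zz)^P = \prod_{i \in
P}(1-z_i)$.

\begin{thm}[{\cite[Theorem~4.1]{KM04}}]
For $\Delta = \Delta(Q,\pi)$ and $\ell = \length(\pi)$,
\[
  (\1-\zz)^Q \, H(\kk[\Delta];\zz) =
  \sum_{P \subseteq Q,\ \delta(P) = \pi} (-1)^{|P|-\ell}\,(\1-\zz)^P.
\]
\end{thm}
\begin{proof}
Grouping monomials by support, the left side is the sum of $\zz^{Q
\minus R}(\1-\zz)^R$ over the subwords $R \subseteq Q$ that
contain~$\pi$.  Expand each $\zz^{Q \minus R}$ using $z_i = 1 -
(1-z_i)$.  The coefficient of $(\1-\zz)^P$ becomes
\[
  \sum_{R \subseteq P,\ R \text{ contains } \pi} (-1)^{|P \minus R|}
  = \sum_{F \in \Delta(P,\pi)} (-1)^{|F|},
\]
which is minus the reduced Euler characteristic of $\Delta(P,\pi)$.  By
Corollary~\ref{cor:sphere}, it vanishes unless $\delta(P) = \pi$.  In
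that case $\Delta(P,\pi)$ is a sphere whose facets have $|P| - \ell$
vertices, so the coefficient is $(-1)^{|P|-\ell}$.
\end{proof}

\end{document}
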